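\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\BC{{\mathbf{C}}}
\def\BF{{\mathbf{F}}}
\def\BQ{{\mathbf{Q}}}
\def\BZ{{\mathbf{Z}}}
\def\CB{{\mathcal{B}}}
\def\GL{\operatorname{GL}\nolimits}
\def\SL{\operatorname{SL}\nolimits}
\def\SU{\operatorname{SU}\nolimits}
\def\ord{\operatorname{ord}\nolimits}
\def\Re{\operatorname{Re}\nolimits}

\title[A Shephard--Todd theorem for classifying spaces]
{A Shephard--Todd theorem for $p$-completed classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Levi has shown that the mod $p$ homology of the loop space
$\Omega BG^\wedge_p$ of a finite group $G$ grows either polynomially or faster
than any polynomial, and that both cases occur \cite{Le}. Polynomial growth is
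the homotopical form of the complete intersection property for the cochains
on $BG$, as explained by Benson, Greenlees and Shamir \cite{BeGrSh}. It holds
for groups of Lie type in non-defining characteristic, and it fails for
$(\BZ/3)^2\rtimes\{\pm1\}$. Benson has given an algebraic model for this
homology \cite{Be}. These works leave open the problem of deciding which groups
have polynomial growth, even when the Sylow $p$-subgroups are abelian.

\smallskip
We solve this problem for groups with an abelian Sylow $p$-subgroup $P$,
of any rank and exponent, when $p\ge 11$. The growth is polynomial if the
automizer $N_G(P)/C_G(P)$ is a reflection group, and it is exponential
otherwise (Theorem \ref{th:main}). For $p=5,7$, we prove this when $P$
has rank at most $p-2$. The statement is false for $p=3$.

\smallskip
One direction is a consequence of Solomon's theorem \cite{So}. For the other
one, we first show that slow growth passes to centralizers. This part is
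modelled on the study of the rational homotopy of fixed point sets by Allday
and Puppe \cite{AlPu}. It reduces us to isolated quotient singularities, as
in the work of Kac and Watanabe on rings of invariants \cite{KaWa}.

Benson's model then provides a rational function of Molien type, which cannot
vanish in the unit polydisc. When the representation of the automizer is
reducible, there are two variables and we find a zero by a local argument. When
it is absolutely irreducible, the function would have to be a quotient of
products of cyclotomic polynomials. We exclude this by comparing its poles,
given by Springer's eigenspace dimensions \cite{Sp}, with its Taylor expansions
at roots of unity of $p$-power order.

\section{Notation and definitions}
\label{se:notation}

Let $p$ be a prime and $K=\bar{\BF}_p$. Homology and cohomology are taken with
coefficients in $\BF_p$. A sequence $(a_n)$ of non-negative integers is
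{\em subexponential} if $\limsup a_n^{1/n}\le 1$, and {\em exponential}
otherwise. The growth of a graded vector space is that of the sequence of its
dimensions.

A {\em reflection} is a diagonalizable automorphism of finite order of a vector
space whose fixed space is a hyperplane. The trivial group counts as a
reflection group. Representations of $p'$-groups over $K$ lift to $\BC$.
Eigenvalues, determinants and characters will be those of the lifts.

\smallskip
Let $W$ be an irreducible complex reflection group of rank $r$, with degrees
$d_1,\ldots,d_r$. We use three consequences of the classification \cite{ShTo}.
\begin{itemize}
\item[(R1)] We have $\sum_i(d_i-1)\ge r(r+1)/2$.
\item[(R2)] No degree occurs more than twice.
\item[(R3)] If $W$ is the lift of a $p'$-subgroup of $\GL_r(\BF_p)$, then
$d_i\le\max(60,r(p+1))$ for all $i$.
\end{itemize}
For (R3), note that $G(n,n',r)$ has degrees at most $rn$. If $r\ge2$, it contains
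$\operatorname{diag}(\zeta,\zeta^{-1},1,\ldots,1)$ with $\zeta$ of order $n$,
so that $n$ divides $p\pm1$.

A non-trivial finite linear group acting freely on non-zero vectors is a
Frobenius complement. Its centre is non-trivial, its abelian subgroups are cyclic,
and its Sylow subgroups are cyclic or generalized quaternion
\cite[V, \S 8]{Hu}.

\smallskip
Given $\varepsilon=e^{i\theta}\not=1$, we put $\gamma(\varepsilon)=\cot(\theta/2)$ and
$$\omega(\varepsilon)=\frac{12}{|1-\varepsilon|^2}=3+3\gamma(\varepsilon)^2.$$
We have the classical identities
\begin{equation}
\label{eq:trig}
\sum_{\eta^n=\varepsilon}\omega(\eta)=n^2\omega(\varepsilon)
\quad\text{and}\quad
\sum_{\eta^n=1,\ \eta\not=1}\omega(\eta)=n^2-1.
\end{equation}

\section{Main result and remarks}

Let $G$ be a finite group with an abelian Sylow $p$-subgroup $P$ of rank $r$.
The $p'$-group $E=N_G(P)/C_G(P)$ acts faithfully on the $\BF_p$-vector space
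$V=\{x\in P\mid x^p=1\}$.

\begin{thm}
\label{th:main}
Assume $p\ge 11$, or $p\ge 5$ and $r\le p-2$. The following assertions are
equivalent:
\begin{itemize}
\item[(i)] $E$ is a reflection group on $V$
\item[(ii)] $H^*(G)$ is the tensor product of a polynomial algebra and an
exterior algebra
\item[(iii)] $H_*(\Omega BG^\wedge_p)$ has polynomial growth
\item[(iv)] $H_*(\Omega BG^\wedge_p)$ has subexponential growth.
\end{itemize}
\end{thm}

The proof is given in \S\ref{se:proof}. It does not use the classification of
finite simple groups.

\begin{rem}
Rouquier has described the automizers of abelian Sylow subgroups of simple
groups in terms of reflection groups \cite{Ro}. The automizer is the reflection
group $G_{16}$ for the Monster and $p=11$, and it is $G_5$ for $Co_1$ and $p=7$.
So, the growth is polynomial in those cases. For the Thompson group and the Baby
Monster at $p=7$, the reflections generate a subgroup of index $2$, and the
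growth is exponential.
\end{rem}

\begin{rem}
Some assumption on $p$ is needed. Let $p=3$ and $G=(\BZ/3)^2\rtimes Q_8$, the
quotient of $\SU_3(2)$ by its centre. The automizer contains no reflection.
On the other hand, there is a fibration
$\SU(3)^\wedge_3\to B\SU_3(2)^\wedge_3\to B\SU(3)^\wedge_3$ \cite{Fr}, which
shows that the growth is polynomial for $\SU_3(2)$, hence for $G$.

We do not settle the case where $p\in\{5,7\}$ and $r\ge p-1$, nor the case of
non-abelian Sylow subgroups.
\end{rem}

\section{Proof of Theorem \ref{th:main}}
\label{se:proof}

\subsection{First reductions}
The maps $G\leftarrow N_G(P)\to P\rtimes E$ induce isomorphisms in mod $p$
homology, so we can assume $G=P\rtimes E$. We have $G=C_P(E)\times G'$, where
$G'=[P,E]\rtimes E$ satisfies $H^1(G')=0$. So, $BG'^\wedge_p$ is simply connected,
and $\Omega BG^\wedge_p$ is a finite union of copies of $\Omega BG'^\wedge_p$.

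We have $H^*(G)\simeq(\Lambda(V^*)\otimes S(V^*))^E$. Since $E$ is a $p'$-group,
Solomon's theorem \cite{So} shows that (i) implies (ii). The algebra $H^*(G')$ is
a tensor factor of $H^*(G)$, so the Eilenberg--Moore spectral sequence for
$BG'^\wedge_p$ shows that (ii) implies (iii). Clearly, (iii) implies (iv).

\smallskip
We assume from now on that $G$ satisfies (iv) but not (i), with $|E|$ minimal.
We can assume $C_P(E)=1$. Note that $r\ge2$. Let $W$ be the subgroup of $E$
generated by its reflections, let $\Gamma=E/W$ and $m=|\Gamma|>1$.

\subsection{Centralizers}

\begin{prop}
\label{pr:local}
Given $x\in P$ of order $p$, the group $C_G(x)$ satisfies {\rm (iv)}.
\end{prop}

\begin{proof}
Let $E_x=C_E(x)$, $P_x=[P,E_x]$ and $G_x=P_x\rtimes E_x$, so that
$C_G(x)=C_P(E_x)\times G_x$. Let $F$ and $F_x$ be the homotopy fibres of
$BP\to BG^\wedge_p$ and $BP_x\to (BG_x)^\wedge_p$. The space
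$\Omega BG^\wedge_p$ is a Galois covering of $F$ with group the $p$-group $P$. It
follows that one of these two spaces has subexponential cohomology if and only if
the other one has. The same holds for $G_x$. We will bound $H^*(F_x)$ in terms
of $H^*(F)$.

\smallskip
Given a map $Y\to M$ with $M$ pointed, let $\CB(Y,M)$ be the direct sum total
complex of normalized cochains on the cosimplicial space $j\mapsto Y\times M^j$.
It computes $C^*(Y)\otimes^{\mathbf{L}}_{C^*(M)}\BF_p$. It is the union of
subcomplexes $\CB_n(Y,M)$, $n\ge0$, with
$$H^i(\CB_n/\CB_{n-1})=\tilde{H}^{i+n}(Y_+\wedge M^{\wedge n}).$$
By the Eilenberg--Moore theorem \cite{Dw}, the cohomology of $\CB(Y,M)$ is
unchanged by pull-back along a fibration $M'\to M$, provided $M$ is connected and
$\pi_1(M)$ acts trivially on the homology of the fibre (all our spaces have finite
type). Also, $\CB(BP,BG)$ and $\CB(BP_x,BG_x)$ compute $H^*(F)$ and $H^*(F_x)$.
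Since $H^1(G_x)=0$, the classes of degree at most $n$ in $H^*(F_x)$ come from
$\CB_n(BP_x,BG_x)$.

\smallskip
Embed $G$ in a unitary group $L$, of dimension $\delta$. Let $Y=L/P$ and $M=L/G$.
The complex $\CB(Y,M)$ computes $H^*(F)$. The group $T=\langle x\rangle$ acts on
$Y$ and $M$ by left translation and it fixes the base point.

The component of the base point in $M^T$ is $M_0=C_L(x)/C_G(x)$. Its inverse
image in $Y$ is contained in $Y^T$, and it is a disjoint union of copies of
$Y_0=C_L(x)/P$. The covering $Y_0\to M_0$ is the pull-back of $BP_x\to BG_x$ along
a map $M_0\to BG_x$ with fibre $C_L(x)/C_P(E_x)$. The group $G_x$ acts on that fibre
through the connected group $C_L(C_P(E_x))$. So, $\CB(Y_0,M_0)$ computes $H^*(F_x)$.

The map $(Y_0,M_0)\to(BP_x,BG_x)$ extends to $(Y^T,M^T)$: we use it on each copy
of $Y_0$ and we send the remaining components to base points. We obtain an
injection $H^*(F_x)\hookrightarrow H^*\CB(Y^T,M^T)$, and the classes of degree at
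most $n$ in its image come from $\CB_n(Y^T,M^T)$.

\smallskip
Denote by $\CB^T$ and $\CB_n^T$ the complexes obtained by applying the Borel
construction to each space $Y\times M^j$. Let $i=(n+1)\delta$. There is a
commutative square
$$\begin{array}{ccc}
H^i\CB_n^T(Y,M)&\longrightarrow&H^i\CB^T(Y,M)\\
\downarrow&&\downarrow\\
\bigoplus_{j\le i}H^j\CB_n(Y^T,M^T)&\longrightarrow&
\bigoplus_{j\le i}H^j\CB(Y^T,M^T).
\end{array}$$
The Borel cohomology of a $T$-manifold relative to its fixed point set vanishes
above the dimension of the manifold, so the left vertical map is onto. The
cohomology of each $\CB_n(Y,M)$ is in non-negative degrees. The spectral sequences of
the Borel construction pass therefore to the limit and give
$\dim H^i\CB^T(Y,M)\le\sum_{j\le i}\dim H^j(F)$. We conclude that
$$\sum_{j\le n}\dim H^j(F_x)\le\sum_{j\le (n+1)\delta}\dim H^j(F).\qedhere$$
\end{proof}

The group $E_x$ is a proper subgroup of $E$. By minimality, it is a reflection
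group, hence it is contained in $W$. So,
\begin{equation}
\label{eq:isolated}
\text{no element of $E\setminus W$ has the eigenvalue $1$.}
\end{equation}

\subsection{An Euler characteristic}
The group $P$ is a product of $E$-stable homocyclic subgroups. Given such a factor
$Q$, of exponent $q$, choose an $E$-stable complement $V_Q$ to the square of the
radical in the radical of $KQ$. We have
$KQ\simeq S(V_Q)/(v^q)_{v\in V_Q}$. The sum of the $V_Q$ is isomorphic to
$V_K=K\otimes V$.

Decompose each $V_Q$ into simple $KE$-modules, and distribute the summands into two
sets. We obtain a decomposition $V_K=V'\oplus V''$. The ideals above are
homogeneous, because $v\mapsto v^q$ is additive. So, $KG$ is bigraded, with $KE$ in
degree $(0,0)$, $V'$ in degree $(1,0)$ and $V''$ in degree $(0,1)$.

Given $g\in E$, let
$$h'_g(t)=\prod_\lambda\frac{1-\lambda t}{1-(\lambda t)^{q_\lambda}},$$
where $\lambda$ runs over the eigenvalues of $g$ on the summands of $V'$ and
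$q_\lambda$ is the exponent of the corresponding factor of $P$. We define $h''_g$
similarly and we put
$$f(t',t'')=\frac1{|E|}\sum_{g\in E}h'_g(t')h''_g(t'').$$
The bigraded character of $KP$ is $g\mapsto (h'_gh''_g)^{-1}$. In particular, $f$
is a power series with integer coefficients and constant term $1$.

\begin{lemma}
\label{le:euler}
The function $f$ has no zero with $|t'|<1$ and $|t''|<1$.
\end{lemma}

\begin{proof}
Let $N_0=C_0$ be a projective cover of the trivial $KG$-module. Given $N_i$, let
$C_{i+1}\to[G,N_i]$ be a projective cover and let $N_{i+1}$ be its kernel.
Since $H^1(G)=0$, Benson's theorem \cite{Be} asserts that the complex $C$ has
homology $K\otimes H_*(\Omega BG^\wedge_p)$. Furthermore, $[G,N_i]$ has no trivial
quotient, so $C_i$ has no trivial quotient for $i>0$.

The construction can be carried out with bigraded modules, and $C_i$ is then
concentrated in total degrees at least $i$. By (iv), the bigraded Euler
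characteristic $\chi(t',t'')$ of $H_*(C)$ converges for $|t'|,|t''|<1$.

The group $G$ acts trivially on $H_*(C)$, and the character of $C_i$ is the
product of the characters of $KP$ and of the head of $C_i$. So, the alternating
sum of the characters of the heads is $g\mapsto\chi h'_gh''_g$. Taking the
multiplicity of the trivial character of $E$, we obtain $1=\chi f$.
\end{proof}

Let $U$ be the graded space of indecomposable elements of the ring of invariants
of a complex reflection group $W$ in the symmetric algebra of its reflection
representation. Let $\phi$ be an element of finite order normalizing $W$. Take a
homogeneous basis of $U$ of eigenvectors of $\phi$, with degrees $d_i$ and
eigenvalues $\varepsilon_i(\phi)$. Solomon's theorem \cite{So} gives
\begin{equation}
\label{eq:solomon}
\frac1{|W|}\sum_{w\in W}\frac{\det(1-tw\phi)}{\det(1-sw\phi)}=
\prod_i\frac{1-\varepsilon_i(\phi)s^{d_i-1}t}{1-\varepsilon_i(\phi)s^{d_i}}.
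\end{equation}

\subsection{The reducible case}
Assume $V_K$ is reducible, and take $V'$ and $V''$ non-zero. We need a standard
property of functions with no zero in a product of half-planes.

\begin{lemma}
\label{le:stable}
Let $u(x,y)$ be holomorphic near $(0,0)$, with no zero such that $\Re x>0$ and
$\Re y>0$. Assume $u(0,0)=0$, and assume that neither $u(x,0)$ nor $u(0,y)$
vanishes identically. Then $(\partial_xu/u)(0,y)$ has a simple pole at $y=0$, with
a positive real residue.
\end{lemma}

\begin{proof}
Up to a unit, we have $u=\prod_j(y-y_j(x))$, where the $y_j$ are non-zero Puiseux
series vanishing at $0$. Let $cx^a$ be the leading term of one of them. All its
determinations send the right half-plane into the closed left half-plane. This
forces $a=1$ and $c<0$. The residue is the sum of the numbers $-c$.
\end{proof}

A reflection acts trivially on $V'$ or on $V''$. So, the average of $h'_gh''_g$
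over $W$ is a product $f'(t')f''(t'')$. By (\ref{eq:solomon}), the functions $f'$
and $f''$ are products of factors $(1-t^{b})/(1-t^{qd})$, where $b=q(d-1)+1$.
Let $R=f/(f'f'')$. We have
$$R=\frac1m+\frac1{|E|}\sum_{g\notin W}\frac{h'_g(t')}{f'(t')}\cdot
\frac{h''_g(t'')}{f''(t'')}.$$
Let $\zeta$ be a primitive $p$-th root of unity. The function $f'$ has a pole of
order $\dim V'$ at $\zeta$. By (\ref{eq:isolated}), $h'_g$ is regular there for
$g\notin W$. So, $R-1/m$ vanishes to order at least $\dim V'$ along $t'=\zeta$.
Similarly, it vanishes along $t''=\zeta$.

The function $R$ has a pole along a line $t''=\rho$, where $\rho$ is a root of
unity. Otherwise, being bounded as $t''\to\infty$, it would be independent of $t''$,
hence equal to $1/m$, whereas $R(0,0)=1$.

Given any such $\rho$, put $t'=\zeta e^{-x}$ and $t''=\rho e^{-y}$. We apply Lemmas
\ref{le:euler} and \ref{le:stable} to $u=y^nR$, where $n$ is the order of the
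pole. We obtain that
\begin{equation}
\label{eq:residue}
\text{$\partial_xR|_{x=0}$ has a simple pole at $y=0$, with positive residue.}
\end{equation}
In particular, $\dim V'=1$. By symmetry, $\dim V''=1$.

\smallskip
So, $E$ acts by two characters $\lambda'$ and $\lambda''$. Either they are defined
over $\BF_p$, or they are conjugate over $\BF_p$ and $W=1$. The group $W$ is a
product of two cyclic reflection groups, of orders $d'$ and $d''$. By
(\ref{eq:isolated}), $\lambda'^{d'}$ and $\lambda''^{d''}$ are faithful characters of
$\Gamma$. Let $q'$ be the exponent attached to $V'$. We have
$$\partial_xR|_{x=0}=\frac{q'd'}m\sum_{1\not=gW\in\Gamma}
\frac{1-\mu(g)\zeta}{(1-\zeta)(1-\mu(g)^{q'})}\cdot
\frac{f''(\lambda''(g)t'')}{f''(t'')},$$
where $\mu=\lambda'^{d'}$.

Choose $g$ such that $|\gamma(\mu(g))|\le\cot(\pi/3)$, and let
$\rho=e^{2i\pi/p}\lambda''(g)^{-1}$. The term indexed by $gW$ is the only one with a
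pole at $\rho$. Now,
\begin{equation}
\label{eq:cot}
\frac{1-\mu\zeta}{(1-\mu)(1-\zeta)}=\frac i2\bigl(\gamma(\mu)+\gamma(\zeta)\bigr).
\end{equation}
So, the residue is the product of $\gamma(\mu(g))+\gamma(\zeta)$ by a non-zero
constant independent of $\zeta$. Since $p\ge5$, the first factor takes opposite
signs for $\zeta=e^{\pm2i\pi/p}$. This contradicts (\ref{eq:residue}).

\subsection{The irreducible case}
We know now that $V_K$ is irreducible. So, $P$ is homocyclic, of exponent $q$ say.
We take $V''=0$ and we write $t=t'$.

\subsubsection{Products of cyclotomic polynomials}
Let $U=\bigoplus_dU_d$ be the space attached to $W$ as in (\ref{eq:solomon}). Each
$U_d$ is the lift of an $\BF_p\Gamma$-module. By (\ref{eq:isolated}), the
function (\ref{eq:solomon}) has no pole at $s=1$ when $\phi\in E\setminus W$.
So, $\Gamma$ acts freely on $U\setminus\{0\}$, and the eigenvalues of an element of
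order $n$ are primitive $n$-th roots of unity.

If $W\not=1$, then $W$ is a product of $\nu$ irreducible reflection groups, defined
over $\BF_p$ and permuted transitively by $\Gamma$. There is a corresponding
decomposition of $U$ into $\nu$ {\em blocks}.

The multiset of eigenvalues of an element of $E$ is stable under $q$-th powers.
So, $f(t)=F(t^q,t)$, where $F(s,t)$ is the average of (\ref{eq:solomon}) over
$\phi\in\Gamma$. Let $b_i=q(d_i-1)+1$. We have
$$f=\frac1m\sum_{\phi\in\Gamma}f_\phi,\quad\text{where}\quad
f_\phi(t)=\prod_{i=1}^r\frac{1-\varepsilon_i(\phi)t^{b_i}}{1-\varepsilon_i(\phi)t^{qd_i}}.$$

We have $f(1/t)=t^{r(q-1)}f(t)$. By Lemma \ref{le:euler}, the zeros of $f$ lie on
the unit circle. Since $f\in1+t\BZ[[t]]$, Kronecker's theorem shows that they are
roots of unity. So, there are integers $c_n$, almost all zero, such that
$$R(t):=\frac{f(t)}{f_1(t)}=\prod_{n\ge1}(1-t^n)^{c_n}.$$
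Let $\xi\not=1$ with $\xi^q=1$. The function $f_1$ has a pole of order $r$ at $\xi$,
and the other $f_\phi$ are regular there. So,
\begin{equation}
\label{eq:flat}
R(t)=\frac1m+O\bigl((t-\xi)^r\bigr).
\end{equation}

\subsubsection{Expansion at $1$}
We denote by $\langle\,\cdot\,\rangle$ the average over
$\phi\in\Gamma\setminus\{1\}$. Let $\beta$ be the average of
$\omega(\varepsilon_i(\phi))$ over all $i$ and all $\phi\not=1$. Using the
permutations $\phi\mapsto\phi^j$ with $j$ prime to $m$, we see that the same average
is obtained from the eigenvalues on any non-zero $U_d$.

By (\ref{eq:trig}), the sum of $\omega$ over the primitive $n$-th roots of unity is the
number of pairs generating $\BZ/n$. It follows that
$$3\le\beta\le m+1.$$
We put $\sigma(\phi)=\sum_i\gamma(\varepsilon_i(\phi))$ and
$\tau=3\langle\sigma^2\rangle$. The Cauchy--Schwarz inequality gives
$$\tau\le r^2(\beta-3).$$

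Given $\xi$ with $\xi^q=1$, let $D(\xi)$ be the second derivative at $x=0$ of
$\log R(\xi e^x)$. We put $N=-12D(1)$.

\begin{lemma}
\label{le:one}
The number $N$ is a positive integer divisible by $q^r$, and
$$N<(q-1)^2\tau+(\beta-1)(q-1)\sum_i(2qd_i-q+1).$$
\end{lemma}

\begin{proof}
Let $\kappa=\prod_iqd_i/b_i$. Given $\phi\not=1$, the value of $f_\phi/f_1$ at $e^x$ is
$$\kappa\exp\Bigl(\frac i2(q-1)\sigma(\phi)x-\frac{x^2}{24}
\sum_j(q^2d_j^2-b_j^2)\bigl(\omega(\varepsilon_j(\phi))-1\bigr)+O(x^3)\Bigr).$$
So, $R(1)=(1+(m-1)\kappa)/m\not=0$, and $N=-\sum_nc_nn^2$ is an integer. Since
$\langle\sigma\rangle=0$, we obtain
$$N=\frac{(m-1)\kappa}{1+(m-1)\kappa}
\Bigl((q-1)^2\tau+(\beta-1)\sum_i(q^2d_i^2-b_i^2)\Bigr).$$
This gives the positivity and the upper bound. Finally, $\kappa/q^r$ is a unit at
$p$, while $(m-1)\tau$ and $(m-1)\beta$ are integral at $p$.
\end{proof}

\subsection{Small rank}
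We assume in this section that $r\le p-2$.

\subsubsection{Poles}
Given a root of unity $\eta$ of order prime to $p$, let $a_\phi(\eta)$ be the number
of indices $i$ such that $\varepsilon_i(\phi)\eta^{d_i}=1$ (cf.\ \cite[\S 6]{Sp}).
We put
$$\alpha(\eta)=\max_{\phi\in\Gamma}a_\phi(\eta)-a_1(\eta).$$
This non-negative integer depends only on the order $d$ of $\eta$, and we denote it
also by $\alpha_d$. We have $\alpha_1=0$. Let
$A=\sum_{\eta\not=1}\alpha(\eta)\omega(\eta)$. Since
$\alpha\ge\langle a_\phi\rangle-a_1$, we deduce from (\ref{eq:trig}) that
\begin{equation}
\label{eq:lower}
A\ge(\beta-1)\sum_id_i^2.
\end{equation}

\begin{lemma}
\label{le:poles}
Given a prime $\ell\not=p$, we have $v_\ell(m)=\sum_{j\ge1}\alpha_{\ell^j}$.
Furthermore,
$$q^3A=(q+1)N+\Delta,\quad\text{where}\quad
\Delta=\frac{12}{q-1}\sum_{\xi^q=1,\ \xi\not=1}D(\xi).$$
\end{lemma}

\begin{proof}
Let $\xi\not=1$ have $p$-power order and let $\eta$ have order prime to $p$. We
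compute the order of $R$ at $\xi\eta$. Let $s_0=(\xi\eta)^q$, and let $k$ be the
field generated by the roots of unity of order prime to $p$.

Assume $\xi^q\not=1$. Then $F(s_0,t)$ is a polynomial of degree at most $r$ over
$k(\xi^q)$, with value $1$ at $t=s_0$. It does not vanish at $\xi\eta$, which has
degree $q>r$ over that field. So, $R$ has neither a zero nor a pole at $\xi\eta$.

Assume $\xi^q=1$ and let $a=\max_\phi a_\phi(s_0)$. The limit $Z(t)$ of
$(1-s/s_0)^aF(s,t)$ as $s\to s_0$ is a polynomial of degree at most $r$ over $k$. It
is non-zero: each $\phi$ with $a_\phi(s_0)=a$ gives a positive contribution to the
value of $Z(t)/(1-t/s_0)^a$ at $t=s_0$. Since $\xi\eta$ has degree at least $p-1>r$
over $k$, we have $Z(\xi\eta)\not=0$. So, $R$ has a pole of order exactly
$\alpha(\eta)$ at $\xi\eta$.

\smallskip
Define integers $n_a$, for $a$ prime to $p$, by $\alpha_d=\sum_{d|a}n_a$. We have
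shown that
$$R(t)=\prod_{p\nmid n}(1-t^n)^{c_n}\prod_a(1-t^{qa})^{-n_a}.$$
Here $\sum_an_a=0$, hence $\sum_{p\nmid n}c_n=0$ and $A=\sum_an_aa^2$.

At a primitive $p$-th root of unity, the first product is a cyclotomic unit and the
second one has the value $\prod_aa^{-n_a}$. By (\ref{eq:flat}), we have
$m=\prod_aa^{n_a}$. This is the first assertion.

Let $S=\sum_{p\nmid n}c_nn^2$. We have $12D(1)=S-q^2A$, and
$12D(\xi)=\sum_{p\nmid n}c_nn^2\omega(\xi^n)-q^2A$ for $\xi\not=1$. So,
$\Delta=(q+1)S-q^2A$ by (\ref{eq:trig}). The second assertion follows by
eliminating $S$.
\end{proof}

If $r\ge3$, then $\Delta=0$ by (\ref{eq:flat}). If $r=2$, then (\ref{eq:cot}) gives
$$D(\xi)=-\frac{q^2d_1d_2}2\sum_{\phi\not=1}
\bigl(\gamma(\varepsilon_1(\phi))+\gamma(\xi)\bigr)
\bigl(\gamma(\varepsilon_2(\phi))+\gamma(\xi)\bigr)$$
for $\xi\not=1$. The averages of $\gamma(\xi)$ and $\gamma(\xi)^2$ over those $\xi$
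are $0$ and $(q-2)/3$. Also,
$-3\langle\gamma(\varepsilon_1)\gamma(\varepsilon_2)\rangle\le\beta-3$. So,
\begin{equation}
\label{eq:delta}
\Delta\le2q^2d_1d_2(m-1)(\beta-q-1)\quad\text{if }r=2.
\end{equation}

\begin{lemma}
\label{le:ineq}
Assume $W\not=1$ and $\Delta\le0$. Then $\nu\ge2$ and $\tau\not=0$.
\end{lemma}

\begin{proof}
Lemmas \ref{le:one} and \ref{le:poles} give
$A<\tau+(\beta-1)\sum_i(2d_i-1+1/q)$. Since $r<q$, we deduce from (\ref{eq:lower})
that
$$\sum_i(d_i-1)^2<\frac\tau{\beta-1}+1<r^2+1.$$
The left hand side is a positive integer, so $\tau\not=0$. If $\nu=1$, that integer
is at least $r(r+1)^2/4>r^2$ by (R1), a contradiction.
\end{proof}

\subsubsection{The group $\Gamma$}

\begin{lemma}
\label{le:gamma}
Assume that every central element of $\Gamma$ of prime order has a multiple
eigenvalue on every non-zero $U_d$. Then the Sylow $2$-subgroups of $\Gamma$ are
generalized quaternion, and there is $d$ such that $\dim U_d=2$ and
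$\Gamma\subset\SL(U_d)$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $|Z(\Gamma)|$ and let $\ell^a$ be the exponent of a
Sylow $\ell$-subgroup of $\Gamma$. Choose a degree $d$ with $u=v_\ell(d)$ maximal. We
have $a_1(\eta)=0$ if $\eta$ has order $\ell^{u+j}$ with $j\ge1$. The eigenvalues
on $U_d$ show that $\alpha_{\ell^{u+1}}\ge2$, and that $\alpha_{\ell^{u+j}}\ge1$ for
$1\le j\le a$. By Lemma \ref{le:poles}, we have $v_\ell(m)\ge a+1$.

It follows that $\ell=2$, that the Sylow subgroup is generalized quaternion, and
that $v_2(m)=a+1$. So, $\alpha_{2^{u+1}}=2$. The involution of $\Gamma$ acts by $-1$,
hence $\dim U_d=2$. We have also shown that $Z(\Gamma)=\{\pm1\}$.

The determinant on $U_d$ is trivial on a Sylow $2$-subgroup. The group
$\Gamma/\{\pm1\}$ is dihedral, tetrahedral, octahedral or icosahedral. So, a
non-trivial element $\phi$ of odd order has order $3$, or it is conjugate to its
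inverse. It is not scalar, so in both cases its eigenvalues are inverse to each
other. So, $\det\phi=1$.
\end{proof}

The assumption of the lemma holds when $W=1$, by Schur's lemma, and we obtain then
$r=2$.

It holds also when $W\not=1$ and $\nu\ge2$. Indeed, an element of prime order
stabilizes each block, since it has no non-zero fixed vector. If it is central, it
has the same eigenvalues on all blocks. We obtain then $\nu=2$, so $\Gamma$ has a
subgroup of index $2$. So, $\Gamma$ is binary dihedral of order divisible by $8$, or
binary octahedral. Every element is conjugate to its inverse, hence $\sigma=0$ and
$\tau=0$.

These remarks and Lemma \ref{le:ineq} rule out the case $r\ge3$.

\subsubsection{Rank $2$}
Assume $\Gamma$ is cyclic. By the previous remarks, we have $W\not=1$ and $\nu=1$. If
a generator of $\Gamma$ is diagonalizable over $\BF_p$, then $m\le p-1$. Otherwise,
$d_1=d_2$ and the $(p+1)$-st power of that generator is scalar. The first paragraph of the
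proof of Lemma \ref{le:gamma} shows that $\Gamma$ contains no scalar of prime
order. So, $m$ is an odd divisor of $p+1$. In both cases, $\beta\le m+1\le q$. So,
$\Delta\le0$ by (\ref{eq:delta}), and this contradicts Lemma \ref{le:ineq}.

\smallskip
So, $\Gamma$ is not abelian. We have $d_1=d_2=d$, and the centre of $\Gamma$ acts by
scalars. By Lemma \ref{le:gamma}, we have $\Gamma\subset\SL_2(\BF_p)$. The largest order $o$ of an
element of $\Gamma$ is even, and $4\le o\le p+1$. Also, $m\le p^2-1$.

The centralizers of non-central elements are cyclic and they meet pairwise in
$\{\pm1\}$. By (\ref{eq:trig}), the average of $\omega$ over the non-central elements
of such a centralizer $T$ is $|T|+2$. So, $\beta\le o+2$.

We have $\alpha(\eta)\ge1$ if $\eta^d$ is a non-trivial $o$-th root of unity, and
$\alpha(\eta)=2$ if $\eta^d=-1$. So, $A\ge d^2(o^2+2)$.

Finally, $\tau=0$ and $2qd-q+1\le(q+1)d^2$. Lemmas \ref{le:one} and \ref{le:poles},
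together with (\ref{eq:delta}), give
$$q^3(o^2+2)<2(q+1)(q^2-1)(o+1)+2q^2(m-1)(o+1-q).$$
If $o\le q-1$, this implies $(o^2+2)/(o+1)<2(1+1/q)$, which is false for $o\ge4$. If
$o=q+1$, it implies
$$q^5-4q^4-3q^3-2q^2+6q+4<0,$$
which is false for $q\ge5$. This proves the theorem when $r\le p-2$.

\subsection{Large rank}
We are left with the case $p\ge11$ and $r\ge p-1\ge10$.

\subsubsection{Automizers containing reflections}
Assume $W\not=1$. By (R2), the stabilizer in $\Gamma$ of a block acts freely on the
non-zero vectors of an $\BF_p$-vector space of dimension $1$ or $2$. So,
$\beta-1\le m<rp^2$. By (R3), we have $d_i\le r(p+1)$. Lemma \ref{le:one} gives
$$q^r\le N<q^2(\beta-1)\Bigl(r^2+2\sum_id_i\Bigr)<q^2\cdot rp^2\cdot r^2(2p+3).$$
So, $p^{r-5}<3r^3$. This is false for $p\ge11$ and $r\ge10$.

\subsubsection{Automizers without reflections}
Assume $W=1$. The group $\Gamma=E$ contains a scalar of prime order $\ell$, and
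$\ell$ divides $p-1$. In particular, $r\ge2\ell$.

Let $\zeta$ be a primitive $p$-th root of unity. By (\ref{eq:flat}), the first $r-1$
derivatives of $\log R$ vanish at $\zeta$. So,
\begin{equation}
\label{eq:sums}
\sum_{\eta\not=1}\frac{\ord_{\zeta\eta}(R)}{(\eta-1)^n}=0
\quad\text{for }1\le n<r,
\end{equation}
where $\eta$ runs over all non-trivial roots of unity. If $\eta$ has order $\ell$,
then $\ord_{\zeta\eta}(R)=-r$, since the scalar $\eta^{-1}$ is the only $\phi$ for
which $f_\phi$ has a pole of order $r$ at $\zeta\eta$.

Let $u=\lfloor(r-1)/(\ell-1)\rfloor$ and $n=(\ell-1)u$. Extend $v_\ell$ to
$\bar{\BQ}$. If $\eta$ has order $\ell$, then $(\eta-1)^{\ell-1}/\ell$ is congruent
to $-1$ modulo the maximal ideal. So, the sum of the corresponding terms in
(\ref{eq:sums}) has valuation $v_\ell(r)-u$. For any other $\eta$, we have
$v_\ell(\eta-1)\le1/(\ell(\ell-1))$, and the term has valuation at least $-u/\ell$.
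We deduce that
$$v_\ell(r)\ge u(1-1/\ell)>0.$$

If $\ell=2$, this reads $v_2(r)\ge(r-1)/2$, which is false for $r\ge10$.

Assume $\ell$ is odd, and write $r=\ell^vr'$ with $v=v_\ell(r)\ge1$. We have
$u\ge r/\ell$, hence $v\ge\ell^{v-2}(\ell-1)r'$. This is false if $v\ge3$. If $v=2$, it
forces $r=9$, and if $v=1$, it forces $r=\ell$. Both are excluded. This completes the
proof of Theorem \ref{th:main}. \qed

\end{document}
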